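\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts,cite,url}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\pt}{\mathfrak{p}}

\begin{document}

\title{Degrees of Freedom Regions with General Message Demands Need Not Be Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
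\maketitle

\begin{abstract}
We show that no finite algebraic formula describes the degrees of freedom (DoF) region of a multiple-antenna interference network with general message demands, even when the network is fully connected and its gains fade independently. For every $r\ge4$ we give a network with two transmitters, having three and two antennas, and $4r+1$ two-antenna receivers. We determine an $r$-dimensional section of its DoF region exactly: it is the base of the nef cone of the projective plane blown up at $r$ very general points. Every plane curve through the points gives an outer bound that holds for all codes, and an alignment scheme built on algebraic curves meets these bounds. With $37$ receivers the region has a section with infinitely many facets, so it is not semialgebraic. With $41$ receivers it has a section that is a Euclidean ball, and the achievability of one explicit irrational DoF point is equivalent to Nagata's conjecture for ten points.
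\end{abstract}

\begin{IEEEkeywords}
Interference alignment, degrees of freedom region, multicast, multiple-input multiple-output, nef cone, Nagata's conjecture.
\end{IEEEkeywords}

\section{Introduction}

Interference alignment has given short answers to many questions about wireless networks at high signal-to-noise ratio. For generic channel gains, the total degrees of freedom (DoF) of the $K$-user interference channel \cite{caja08}, of $X$ channels and networks \cite{jash08,caja09}, and of the symmetric three-user multiple-antenna interference channel \cite{wgj} are explicit rational numbers. Genericity removes the arithmetic coincidences that make particular channels difficult \cite{etor}. What remains has so far come down to counting dimensions.

Ke, Ramamoorthy, Wang and Yin \cite{ke} extended this picture to multicast traffic. In their network all nodes have the same number of antennas, each transmitter has one message, and the demands are arbitrary. They proved that the DoF region is a polytope cut out by inequalities with coefficients $0$ and $1$, and they asked what happens when a transmitter has several messages. Wang \cite{wang} posed the full problem, with arbitrary antenna numbers, message sets and demands. It has been solved for two transmitters and two receivers \cite{wava}, where the answer is again a polytope. Inner and outer bounds are known for the multiple-antenna broadcast channel \cite{cata}. To our knowledge, every DoF region determined so far for a fully connected network with generic gains and perfect channel knowledge is a rational polytope.

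In this paper we show that the full problem has no answer of this kind. Our contributions are the following.
\begin{itemize}
\item[(i)] For every $r\ge4$ we determine exactly an $r$-dimensional section of the DoF region of an explicit network. The section is the base of the nef cone of the plane blown up at $r$ very general points. Every node has two antennas, except one transmitter, which has three.
\item[(ii)] The converse turns each plane curve with prescribed singular points into an information inequality, valid for nonlinear codes as well. The matching scheme takes its beamforming spaces from algebraic curves.
\item[(iii)] It follows that a DoF region can have sections with infinitely many facets, curved boundary and irrational thresholds. Any solution of the general problem must also determine these nef cones. In particular it must prove Nagata's conjecture, which was open from 1959 \cite{nag59} until 2026 \cite{openai,tevelev}.
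\end{itemize}

Non-polyhedral capacity regions are known for wired networks \cite{chgr}, as a consequence of Mat\'u\v{s}'s infinite family of information inequalities \cite{matus}. Those constructions rely on a designed topology. Here every transmitter reaches every receiver through generic gains, and only the demands are designed. For generic distributed linear computation, Sun \cite{sun2} found capacity curves with infinitely many linear pieces, traced out as the dimensions of the problem vary. Our statements concern the region of one fixed network.

We use several earlier ideas. The basic inequalities for entropies of sums come from \cite{kv,tao}. Sumset arguments have been used in converse proofs in \cite{etor,wsv}, and in \cite{sun1}, where capacity depends on a cross-ratio. Distinguishing signals by their poles is the idea of cross subspace alignment \cite{csa}, which was carried to curves of positive genus in \cite{mkh}. Our time expansion uses the monomial spaces of \cite{caja08}. Determinantal representations of plane curves are classical; see \cite{beau}.

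Section~\ref{sec.model} gives the model. Section~\ref{sec.main} states the main theorem and proves its converse and achievability. Section~\ref{sec.discuss} derives the consequences, and Section~\ref{sec.con} concludes.

We write $e_1,e_2,\dots$ for standard basis vectors and $I$ for an identity matrix. The symbol $[\,\cdot\,]$ rounds all real and imaginary parts to the nearest integer. For a set $S$ of messages, $d(S)=\sum_{m\in S}d_m$.

\section{System Model}\label{sec.model}

Transmitter $1$ has three antennas and transmitter $2$ has two. Each of $J$ receivers has two antennas, and receiver $j$ observes
\[
\boldsymbol y_j(t)=\bH_{j1}(t)\bx_1(t)+\bH_{j2}(t)\bx_2(t)+\boldsymbol z_j(t).
\]
The noise has independent $\mathcal{CN}(0,1)$ entries, and each transmitter has average power at most $P$. The state $\bH(t)$, consisting of all the gains at time $t$, is i.i.d.\ over time. Its entries have a joint density bounded by a constant multiple of a Gaussian density. This covers Rayleigh fading and every bounded density of bounded support. It implies that
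\begin{equation}\label{eq.logmoment}
\mathrm E\,\bigl|\log|\phi(\bH(t))|\bigr|<\infty
\end{equation}
for every nonzero rational function $\phi$. All nodes know the states. The converse allows them to be known in advance, while the scheme needs them only causally.

The messages $W_m$ are independent and uniform, and each belongs to one transmitter. An encoder is an arbitrary function of its own messages and the states. Receiver $j$ demands a set $\mM_j$ of messages. The DoF region $\mD$ consists of the limits of $(R_m(P)/\log P)_m$ as $P\to\infty$, where the rates $R_m(P)$ are achievable with vanishing error probability. It is a closed set.

We write $\Pi_j=\bH_{j2}^{-1}\bH_{j1}$. After an invertible linear map, the noiseless signal at receiver $j$ is $\Pi_j\bx_1+\bx_2$. The $6J$ entries of the $2\times3$ matrices $\Pi_j$ have a joint density.

\section{A Section of the DoF Region}\label{sec.main}

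Fix $r\ge4$ and put $\theta=1/(6r^2)$. The network $\mN_r$ has $J=4r+1$ receivers, labeled $0$ and $i,o_i,a_i,b_i$ for $1\le i\le r$. Its messages are of three kinds:
\begin{itemize}
\item the \emph{core} messages $g$, $0$, and $i,a_i,b_i$ for $1\le i\le r$;
\item one \emph{filler} message $f_j$ for each receiver $j$;
\item a \emph{common} message $c$.
\end{itemize}
Transmitter $2$ has message $g$, and transmitter $1$ has all the others. Receiver $j$ demands every message except $f_j$ and the core messages in the set $\mU_j$ below. The table also defines numbers $s_j$.
\[
\begin{array}{c|ccccc}
j& i& o_i& a_i& b_i& 0\\ \hline
\mU_j&\{0,i,g\}&\{i,a_i,b_i\}&\{i,a_i,g\}&\{i,b_i,g\}&\{0,1,\dots,r\}\\
s_j&2\theta&0&2\theta&2\theta&3\theta
\end{array}
\]
For $\bu\in\mathbb R^r$, define a DoF vector $\bd(\bu)$ by
\begin{equation}\label{eq.point}
\begin{gathered}
d_g=2\theta,\qquad d_0=3\theta,\qquad d_i=\theta u_i,\qquad d_{a_i}=d_{b_i}=\theta(1-u_i),\\
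d_{f_j}=r\theta+s_j-d(\mU_j),\qquad d_c=2+r\theta-\sum_{m\ne c}d_m .
\end{gathered}
\end{equation}
The map $\bu\mapsto\bd(\bu)$ is affine and injective, with rational coefficients. If $\bu\notin[0,1]^r$, then $\bd(\bu)$ has a negative entry. If $\bu\in[0,1]^r$, then $0\le d_{f_j}\le r\theta$ and $\sum_{m\ne c}d_m\le(4r^2+3r+5)\theta\le1$. In that case
\begin{equation}\label{eq.load}
d_c\ge1,\qquad d(\mM_j)=2-s_j\quad\text{for all }j .
\end{equation}
The filler and common messages serve only to leave receiver $j$ exactly $s_j$ dimensions for interference.

Let $\mC_r$ be the set of nonnegative integer vectors $(\delta;\nu_1,\dots,\nu_r)$ with the following property. For any $r$ points of the complex projective plane, some nonzero form of degree $\delta$ vanishes to order at least $\nu_i$ at the $i$th point, for all $i$. Define
\[
\mP_r=\Bigl\{\bu\in\mathbb R_+^r:\ \sum_{i=1}^r\nu_iu_i\le\delta\ \text{ for all }(\delta;\nu_1,\dots,\nu_r)\in\mC_r\Bigr\}.
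\]

\begin{theorem}\label{thm.main}
Let $\mD$ be the DoF region of $\mN_r$. For every $\bu\in\mathbb R^r$,
\[
\bd(\bu)\in\mD\quad\Longleftrightarrow\quad \bu\in\mP_r .
\]
\end{theorem}

\subsection{Discussion on the section}

\subsubsection{Geometric meaning}
The existence of a form with prescribed orders of vanishing is a rank condition on a matrix whose entries are integer polynomials in the coordinates of the points. So membership in $\mC_r$ can be tested on one tuple of points with algebraically independent coordinates. It then holds for all tuples, over every field of characteristic zero.

Blow up the plane at such a tuple. Let $\Lambda$ be the class of a line and let $E_i$ be the exceptional curves. A class is \emph{nef} if it meets every curve nonnegatively. Thus $\bu\in\mP_r$ exactly when $\Lambda-\sum u_iE_i$ is nef, and the nef cone is the cone over $\mP_r$. By Kleiman's theorems \cite[Thms.~1.4.9 and 1.4.23]{laz}, nef classes have nonnegative self-intersection, and the interior of the nef cone is the ample cone. In particular $\sum u_i^2\le1$ on $\mP_r$, and $\mP_r$ is the closure of its interior.

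We also use a consequence of the Riemann--Roch theorem. On a smooth projective curve over an algebraically closed field, a general line bundle $\mL$ of degree one less than the genus satisfies
\begin{equation}\label{eq.rr}
H^0(\mL)=H^1(\mL)=0,\qquad \dim H^0(\mL(F))=\deg F\quad\text{for every effective divisor }F .
\end{equation}

\subsubsection{Why curves appear}
The null direction of receiver $i$ is a point $p_i$ of the projective plane. The demands force the relevant signal spaces to be invariant under the gains of receivers $1,\dots,r$, so the points $p_i$ act as constants. Receiver $0$ must fit messages $1,\dots,r$ into the space that message $0$ already occupies. It can do so if its own null direction moves along a curve of some degree $D$ that passes $Du_i$ times through $p_i$. By B\'ezout's theorem, a curve that is free to move must satisfy the inequalities defining $\mP_r$. The converse shows that every code satisfies them too.

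\subsection{The converse}

Suppose that $\bd(\bu)\in\mD$. Then $\bu\in[0,1]^r$. Fix a sequence of codes with $P\to\infty$, block lengths $n=n(P)$, vanishing error probabilities, and $R_m/\log P\to d_m$.

\subsubsection{An entropy calculus}
Let $\FF$ be the field of rational functions, with rational coefficients, in the entries of the state. A matrix $\Phi$ over $\FF$ acts on a sequence $\xi$ of length $n$ by $(\Phi\xi)(t)=\Phi(\bH(t))\xi(t)$. All sequences below satisfy $\frac1n\sum_t\mathrm E\log(2+\|\xi(t)\|)=O(\log P)$. Define
\[
\sH(\xi\mid A)=\lim\frac{H([\xi]\mid A,\bH^n)}{n\log P},
\]
and define mutual information $\sI$ in the same way. Sequences are always rounded, including those in the condition. The limits are finite, and we take them along a fixed nonprincipal ultrafilter. Hence $\sH$ and $\sI$ obey all Shannon inequalities.

The difference $[\Phi\xi]-[\Phi[\xi]]$ is an integer vector of norm $O(1+\|\Phi(\bH(t))\|)$ at time $t$. By \eqref{eq.logmoment} it has entropy $O(n)$, so $\sH(\Phi\xi\mid\xi)=0$. We may therefore ignore rounding when we apply linear maps.

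A \emph{signal} $Z=(\xi\mid A)$ is a random sequence $\xi$ together with discrete side information $A$, given for each code. Its \emph{size} is $\sh(Z)=\sH(\xi\mid A)$. We put $\Phi Z=(\Phi\xi\mid A)$. For $Y=(\zeta\mid B)$, the \emph{independent sum} is
\[
Z\boxplus Y=(\xi+\zeta\mid A,B),
\]
formed from copies of $(\xi,A)$ and $(\zeta,B)$ that are independent given $\bH^n$. If $Z$ is scalar, $Z^k=e_1Z\boxplus\dots\boxplus e_kZ$ is the stack of $k$ independent copies. It has size $k\,\sh(Z)$. We write
\[
Z\preceq Y\quad\text{if}\quad \sh(Z\boxplus Y)=\sh(Y).
\]
For linear codes, signals behave like subspaces, $\sh$ like dimension, $\boxplus$ like sum, and $\preceq$ like inclusion. For general signals $Z\preceq Z$ may fail.

\begin{lemma}\label{lem.calc}
Let $Z,Z',Y,Y'$ be signals and let $\Phi,\Psi$ be matrices over $\FF$.
\begin{itemize}
\item[(a)] $\sh(\Phi Z)\le\sh(Z)$, with equality if $\Phi$ has full column rank. Also $\sh(Z)\le\sh(Z\boxplus Y)\le\sh(Z)+\sh(Y)$.
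\item[(b)] If $Z\preceq Y$, then $\Phi Z\preceq\Phi Y$ and $Z\preceq Y\boxplus Y'$. The relation $Z\preceq Y$ persists if $Z$ is given more side information.
\item[(c)] The relation $\preceq$ is transitive. If $Z\preceq Y$ and $Z'\preceq Y$, then $Z\boxplus Z'\preceq Y$.
\item[(d)] If $Z\preceq Y$, then $\sh(Z)\le\sh(Y)$. If the sizes are equal, then $Y\preceq Z$.
\item[(e)] If $\Phi Z\preceq Y$ and $\Psi Z\preceq Y'$, then $(\Phi+\Psi)Z\preceq Y\boxplus Y'$. If $\sh(\Psi Z)=0$, one may take $Y'=0$.
\item[(f)] If $Z\preceq Y$ and $Z\preceq Y'$, then $\sh(Z)+\sh(Y\boxplus Y')\le\sh(Y)+\sh(Y')$.
\item[(g)] If $Z\preceq Z$, then $-Z\preceq Z$.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
We condition throughout on all side information. Part (a) is immediate, and (d) follows from it. Since $\sh(Z\boxplus Y)-\sh(Y)=\sI(\xi;\xi+\zeta)$, data processing gives $\Phi Z\preceq\Phi Y$ in (b). It also gives
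\begin{equation}\label{eq.kv}
\sh(Z\boxplus Y\boxplus Y')-\sh(Y\boxplus Y')\le\sh(Z\boxplus Y)-\sh(Y),
\end{equation}
which proves $Z\preceq Y\boxplus Y'$. The last claim of (b) holds because conditioning reduces entropy.

If $Z\preceq Y\preceq Y'$, then $\sh(Z\boxplus Y')\le\sh(Z\boxplus Y\boxplus Y')=\sh(Y\boxplus Y')=\sh(Y')$. If $Z,Z'\preceq Y$, then $\sh(Z\boxplus Z'\boxplus Y)=\sh(Z'\boxplus Y)=\sh(Y)$. This proves (c).

In (e), the outputs $\Phi\xi+\zeta$ and $\Psi\xi+\zeta'$ are independent given $\xi$. The information they jointly carry about $\xi$ is at most the sum of the two individual amounts, which is zero. So their sum carries none.

Part (f) follows from \eqref{eq.kv} with $Z$ and $Y$ interchanged. For (g), three independent copies satisfy
\[
2\,\sh(Z)\ge\sH(\xi_1+\xi_3,\xi_2+\xi_3)\ge\sH(\xi_1-\xi_2)+\sH(\xi_3),
\]
so $\sH(\xi_1-\xi_2)\le\sh(Z)$.
\end{IEEEproof}

\subsubsection{The signals of a code}
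Let $S$ be a set of messages of transmitter $1$, and let $W_{S^c}$ denote its other messages. Put
\[
X_S=(\bx_1\mid W_{S^c}),\qquad X_m=X_{\{m\}},\qquad G=(\bx_2\mid\emptyset).
\]

\begin{lemma}\label{lem.code}
These signals have the following properties.
\begin{itemize}
\item[(a)] $\sh(X_S)=d(S)$ and $\sh(G)=2\theta$.
\item[(b)] $X_S\preceq Y$ if and only if $X_m\preceq Y$ for every $m\in S$.
\item[(c)] Let $S=\mU_j\setminus\{g\}$. If $g\in\mU_j$, then $\Pi_jX_S\preceq G$. Otherwise $\sh(\Pi_jX_S)\le s_j$.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
Given the states and the rounded input of a Gaussian channel, the output carries only $O(n)$ further bits about the input, because the rounding error is bounded. So in Fano's inequality we may replace noisy outputs by rounded noiseless signals.

Every message is decoded by some receiver, which gives $\sh(X_S)\ge d(S)$. The reverse inequality holds because $\bx_1$ is a function of the messages and the states. The same argument applies to $G$.

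In (b), one direction is Lemma~\ref{lem.calc}(b). For the other, let $Y=(\zeta\mid B)$. Independence of the messages gives
\[
\sI(W_S;\bx_1+\zeta\mid W_{S^c},B)\le\sum_{m\in S}\sI(W_m;\bx_1+\zeta\mid W_{\{m\}^c},B)=0 .
\]

For (c), let $\rho=\Pi_j\bx_1+\bx_2$. Dividing $\rho(t)$ by $1+\|\Pi_j(t)\|$ changes its rounded entropy by $O(n)$ and leaves a two-dimensional sequence of power $O(P)$. Hence $\sH(\rho)\le2$. Fano's inequality and \eqref{eq.load} give $\sH(\rho\mid W_{\mM_j})\le s_j$. Now condition also on $W_{f_j}$. If $g\notin\mU_j$, then $\bx_2$ is known, and we obtain $\sh(\Pi_jX_S)\le s_j$. If $g\in\mU_j$, the two inputs are independent given the states, and we obtain $\sh(\Pi_jX_S\boxplus G)\le s_j=\sh(G)$.
\end{IEEEproof}

\subsubsection{The gains of receivers $1,\dots,r$ act as constants}
By the Kronecker normal form of a generic $2\times3$ pencil, there are invertible matrices $A$ and $B$, rational in $\Pi_1$ and $\Pi_2$, such that
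\[
A\Pi_1B=\begin{pmatrix}1&0&0\\0&1&0\end{pmatrix},\qquad
A\Pi_2B=\begin{pmatrix}0&1&0\\0&0&1\end{pmatrix}.
\]
For the rest of the converse we replace $\bx_1,\bx_2,\Pi_j$ by $B^{-1}\bx_1,A\bx_2,A\Pi_jB$. Lemma~\ref{lem.code} is unaffected. Let $\KK_0\subset\FF$ be the field generated by the entries of the new $\Pi_1,\dots,\Pi_r$. The entries of the remaining matrices $\Pi_j$ are algebraically independent over $\KK_0$.

Call a signal $Z$ a \emph{module} if $\phi Z\preceq Z$ for all $\phi\in\KK_0$. Since $\FF$ is commutative, $\Phi Z$ is then a module for every matrix $\Phi$ over $\FF$. If $Z$ is a scalar module and $\Phi$ is a $k\times l$ matrix over $\KK_0$, then
\begin{equation}\label{eq.rank}
\Phi Z^l\preceq Z^k,\qquad \sh(\Phi Z^l)\le\operatorname{rank}(\Phi)\,\sh(Z).
\end{equation}
Indeed, each $(\Phi e_b)Z\preceq Z^k$ by Lemma~\ref{lem.calc}(e), and Lemma~\ref{lem.calc}(c) gives the first claim. The second follows by factoring $\Phi$ through a space of dimension $\operatorname{rank}(\Phi)$.

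\begin{lemma}\label{lem.T}
There is a scalar module $T$ of size $\theta$ with $X_0\preceq T^3$ and $G\preceq T^2$.
\end{lemma}

\begin{IEEEproof}
Write $\xi_1,\xi_2,\xi_3$ for the coordinates of $X_0$ and $\zeta_1,\zeta_2$ for those of $G$. We treat them as scalar signals and suppress the side information. Receivers $1$ and $2$ give $(\xi_1,\xi_2)\preceq G$ and $(\xi_2,\xi_3)\preceq G$. Both pairs therefore have size at most $2\theta$. As $\sh(X_0)=3\theta$, it follows that $\sH(\xi_3\mid\xi_2)\ge\theta$ and $\sH(\xi_1\mid\xi_2)\ge\theta$. Hence
\[
2\theta=\sH(\xi_2+\zeta_1,\xi_3+\zeta_2)\ge\sH(\xi_2+\zeta_1)+\sH(\xi_3\mid\xi_2)\ge\sh(\zeta_1)+\theta .
\]
So $\sh(\zeta_1)\le\theta$, and symmetrically $\sh(\zeta_2)\le\theta$.

Taking coordinates gives $\xi_1,\xi_2\preceq\zeta_1$ and $\xi_2,\xi_3\preceq\zeta_2$. Since $\sh(X_0)=3\theta$, all five scalar signals have size exactly $\theta$. By Lemma~\ref{lem.calc}(d), these four relations also hold in reverse. Put $T=\zeta_1$. By transitivity all five signals, including $T$ itself, are $\preceq T$. Lemma~\ref{lem.calc}(e) gives $X_0\preceq T^3$ and $G\preceq T^2$. Comparing sizes gives $T^3\preceq X_0$.

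The set $\{\phi\in\FF:\phi T\preceq T\}$ is a field. It contains $\pm1$ by Lemma~\ref{lem.calc}(g). It is closed under products by (b) and (c), under inverses by (a), (d) and (b), and under sums by (e) and (c). For $1\le i\le r$ and each coordinate $b$ we have
\[
\Pi_ie_bT\preceq\Pi_iT^3\preceq\Pi_iX_0\preceq G\preceq T^2 .
\]
Taking coordinates shows that this field contains every entry of $\Pi_i$. So it contains $\KK_0$.
\end{IEEEproof}

\begin{lemma}\label{lem.Xi}
For $1\le i\le r$, the signal $X_i$ is a module.
\end{lemma}

\begin{IEEEproof}
Let $\ell$ be the first row of $\Pi_{a_i}$. By algebraic independence, $\ell$ does not vanish on $\ker\Pi_{o_i}$. Choose $q$ in this kernel with $\ell q=1$. Then $I=q\ell+\Psi\Pi_{o_i}$ for some matrix $\Psi$.

Receiver $o_i$ gives $\sh(\Pi_{o_i}X_{\{i,a_i\}})=0$. Receiver $a_i$ and Lemma~\ref{lem.T} give $\ell X_{\{i,a_i\}}\preceq T$. By Lemma~\ref{lem.calc}(e), $X_{\{i,a_i\}}\preceq Y$, where $Y=qT$ is a module of size $\theta$. In the same way, $X_{\{i,b_i\}}\preceq Y'$ for a module $Y'$ of size $\theta$. Lemma~\ref{lem.code}(b) now gives $X_{\{i,a_i,b_i\}}\preceq Y\boxplus Y'$, so
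\[
\sh(Y\boxplus Y')\ge2\theta-\theta u_i .
\]
For $\phi\in\KK_0$, the signal $\phi X_i\boxplus X_i$ is $\preceq Y$ and also $\preceq Y'$. By Lemma~\ref{lem.calc}(f), its size is at most $\theta u_i=\sh(X_i)$. This says that $\phi X_i\preceq X_i$.
\end{IEEEproof}

\subsubsection{From plane curves to matrices}
The next lemma is a form of the classical determinantal representation of a plane curve \cite{beau}. We include a proof because we need the ranks at the singular points.

\begin{lemma}\label{lem.pencil}
Let $k$ be a field of characteristic zero, and let $p_1,\dots,p_r\in k^3$ be nonzero. Suppose that a nonzero form $Q$ over $k$, of degree $\delta\ge1$, vanishes to order at least $\nu_i$ at each $p_i$. Then for some $e\ge1$ there is an $e\delta\times e\delta$ matrix $\mA(x)$ of linear forms over $k$ such that
\[
\det\mA(x)\not\equiv0,\qquad \operatorname{rank}\mA(p_i)\le e(\delta-\nu_i)\quad\text{for all }i .
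\]
\end{lemma}

\begin{IEEEproof}
Choose coordinates over $k$ with $Q(0,0,1)\ne0$. We first find, over the algebraic closure, a $\delta\times\delta$ matrix of the form $\mA(x)=x_3I-x_1A_1-x_2A_2$ with $\operatorname{rank}\mA(p_i)\le\delta-\nu_i$. Degrees and multiplicities add over the factors of $Q$. Using block diagonal matrices, we may therefore assume that $Q$ is irreducible.

Let $C$ be the normalization of the curve $Q=0$, and take $\mL$ as in \eqref{eq.rr}. The space $U=H^0(\mL(1))$ has dimension $\delta$. Since $x_1$ and $x_2$ have no common zero on $C$, there is an exact sequence
\[
0\to\mL\to\mL(1)^{\oplus2}\to\mL(2)\to0 .
\]
It gives $H^0(\mL(2))=x_1U\oplus x_2U$. So there are linear maps $A_1,A_2$ on $U$ with
\begin{equation}\label{eq.koszul}
x_3\sigma=x_1A_1\sigma+x_2A_2\sigma\qquad(\sigma\in U).
\end{equation}

Let $p$ be a point of multiplicity $\nu$ on the plane curve. Let $F$ be the common divisor on $C$ of the lines through $p$; its degree is $\nu$. Take a linear form $\ell$ with $\ell(p)=1$. The coordinates of $x-\ell(x)p$ vanish on $F$, while $\ell$ is nonzero at each point of $F$. So \eqref{eq.koszul} shows that $\mA(p)\sigma$ vanishes on $F$ for every $\sigma\in U$. The bundle $\mathcal O(1)(-F)$ is effective of degree $\delta-\nu$. By \eqref{eq.rr},
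\[
\operatorname{rank}\mA(p)\le\dim H^0(\mL(1)(-F))=\delta-\nu .
\]

Finally, the entries of $A_1$ and $A_2$ lie in an extension of $k$ of some finite degree $e$. Regard $A_1$ and $A_2$ as $k$-linear maps. This multiplies the size, and the rank at each $p_i$, by $e$. The determinant is nonzero because $\mA(0,0,1)=I$.
\end{IEEEproof}

\subsubsection{The outer bounds}
Let $p_i\in\KK_0^3$ span $\ker\Pi_i$, and write $I=p_i\ell_i+\Psi_i\Pi_i$ with $\ell_i$ and $\Psi_i$ over $\KK_0$. By Lemma~\ref{lem.Xi}, $T_i=\ell_iX_i$ is a scalar module, of size at most $\theta u_i$. Receiver $i$ gives $\Pi_iX_i\preceq G\preceq T^2$. Hence $\Psi_i\Pi_iX_i\preceq T^3$ by \eqref{eq.rank}, and so $X_i\preceq p_iT_i\boxplus T^3$. With $S=\{0,1,\dots,r\}$, Lemma~\ref{lem.code}(b) yields
\[
X_S\preceq Y:=T^3\boxplus p_1T_1\boxplus\dots\boxplus p_rT_r .
\]

We now use receiver $0$. Let $Z=(\bx_1\mid W_{S^c},[\Pi_0\bx_1])$. Then $Z\preceq Y$, $\sh(\Pi_0Z)=0$, and
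\[
\sh(Z)=\sh(X_S)-\sh(\Pi_0X_S)\ge d(S)-3\theta=\theta\sum_iu_i .
\]
Let $\kappa\in\FF^3$ span $\ker\Pi_0$, write $I=\kappa\ell_0+\Psi_0\Pi_0$, and put $Z_0=\ell_0Z$. Since $\ell_0Z$ and $\Pi_0Z$ determine $Z$, and $\kappa Z_0=(I-\Psi_0\Pi_0)Z$, we have
\begin{equation}\label{eq.kernel}
\sh(Z_0)\ge\theta\sum_iu_i,\qquad \kappa Z_0\preceq Y .
\end{equation}

Let $(\delta;\nu_1,\dots,\nu_r)\in\mC_r$ with $\delta\ge1$. Apply Lemma~\ref{lem.pencil} over $\KK_0$ to the points $p_i$, and put $\Delta=e\delta$. The coordinate ratios of $\kappa$ are algebraically independent over $\KK_0$, so $\mA(\kappa)$ is invertible. Define $\Delta\times3$ matrices $\Phi_b$ over $\KK_0$ by $\Phi_bx=\mA(x)e_b$. Apply $\Phi_b$ to the relation in \eqref{eq.kernel}, and take the independent sum over $b=1,\dots,\Delta$. The result is
\[
\mA(\kappa)Z_0^\Delta\ \preceq\ (\Phi_1\ \cdots\ \Phi_\Delta)\,T^{3\Delta}\ \boxplus\ \mA(p_1)T_1^\Delta\ \boxplus\dots\boxplus\ \mA(p_r)T_r^\Delta .
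\]
The left side has size $\Delta\,\sh(Z_0)$. Bounding each term on the right by \eqref{eq.rank}, we get
\[
e\delta\,\theta\sum_iu_i\le e\delta\,\theta+\sum_ie(\delta-\nu_i)\,\theta u_i .
\]
This is the inequality $\sum_i\nu_iu_i\le\delta$. Hence $\bu\in\mP_r$, and the converse is proved.

\subsection{Achievability}

Since $\mD$ is closed, it suffices to treat a rational point $\bu$ in the interior of $\mP_r$. We first build an exact alignment scheme over a function field. We then transfer it to the fading channel by time expansion.

\subsubsection{The curve}
Let $\hat\Pi_1,\dots,\hat\Pi_r$ be $2\times3$ matrices of indeterminates. Let $\KK_1$ be the algebraic closure of the field they generate over $\CC$, and let $p_i\in\KK_1^3$ span $\ker\hat\Pi_i$. Let $\KK_2$ be an algebraically closed field strictly containing $\KK_1$. Blow up the plane over $\KK_2$ at the points $p_i$.

The class $\Lambda-\sum u_iE_i$ is ample. Choose an integer $D$ such that $D\Lambda-\sum Du_iE_i$ is integral and very ample. By Bertini's theorem, a general curve $C$ in this class is smooth and irreducible. It meets $E_i$ in a reduced divisor $F_i$ of degree $Du_i$. We choose such a curve that is not defined over $\KK_1$. Its plane image then lies on no curve defined over $\KK_1$. So the ratios of the homogeneous coordinates $x=(x_1,x_2,x_3)$, viewed as functions on $C$, are algebraically independent over $\KK_1$.

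Choose a general linear form $\lambda_0$, and for each $i$ three general linear forms $\lambda_i,\lambda_{a_i},\lambda_{b_i}$ vanishing at $p_i$. Their divisors on $C$ are
\[
\operatorname{div}\lambda_0=F_0,\quad \operatorname{div}\lambda_i=F_i+F_i',\quad
\operatorname{div}\lambda_{a_i}=F_i+F_{a_i},\quad \operatorname{div}\lambda_{b_i}=F_i+F_{b_i}.
\]
After $F_i$ is removed, the lines through $p_i$ have no base point on $C$. So all the divisors $F_0,F_i,F_i',F_{a_i},F_{b_i}$ can be taken reduced and pairwise disjoint.

Adjoin to $\KK_2$ vectors of new indeterminates: $\alpha_i$ with three entries, and $\gamma_{a_i},\gamma_{b_i}$ with two entries each. Call the resulting field $\KK$. Let $\KK(C)$ be the function field of $C$ over $\KK$, and define two kinds of vectors in $\KK(C)^3$:
\[
q_0=x/\lambda_0,\qquad q_i=p_i+(\lambda_i/\lambda_0)\,\alpha_i\quad(1\le i\le r).
\]
Each of them has a simple pole at every point of $F_0$, and is regular and nonzero elsewhere.

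\subsubsection{Beamforming spaces}
Take $\mL$ on $C$ as in \eqref{eq.rr}. Let $U(F)$ be the $\KK$-space of rational sections of $\mL$ with poles bounded by $F$. It has dimension $\deg F$, and its elements are determined by their polar parts. We identify rational sections with elements of $\KK(C)$ by fixing one nonzero section. The beamforming spaces of the core messages are
\[
V_g=U(F_0)^2,\qquad V_0=U(F_0)^3,\qquad V_m=q_i\,U(F_m)\quad\text{for }m\in\{i,a_i,b_i\}.
\]
Thus $\dim_\KK V_m=Dd_m/\theta$ for every core message $m$.

Let $\Sigma$ be the union of the divisors $F_i,F_{a_i},F_{b_i}$ for $1\le i\le r$. To a point $\pt$ of $F_i+F_{a_i}+F_{b_i}$ assign the direction $w(\pt)=q_i(\pt)$. On $F_i$ this direction is $p_i$. On $F_{a_i}+F_{b_i}$ it is $p_i$ plus a nonzero multiple of $\alpha_i$.

Let $V=\sum_{m\ne g}V_m$. Comparing polar parts shows that this sum is direct. It also shows that $V$ consists of exactly those vectors of sections that satisfy two conditions:
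\begin{itemize}
\item all poles are simple and lie in $F_0\cup\Sigma$;
\item the polar part at each $\pt\in\Sigma$ is a multiple of $w(\pt)$.
\end{itemize}
For $m\ne0$, the component of $v\in V$ in $V_m$ vanishes exactly when $v$ has no pole on $F_m$.

It follows that $\sigma q_k\in V$, where $0\le k\le r$, if and only if $\sigma$ has only simple poles, located at points $\pt\in\Sigma$ where $q_k(\pt)$ is parallel to $w(\pt)$. The $\alpha_i$ are independent indeterminates, so these points are easy to list:
\begin{align}
V\cap\KK(C)q_0&=q_0\,U(F_1+\dots+F_r)\subset V_0\oplus V_1\oplus\dots\oplus V_r,\label{eq.cap0}\\
V\cap\KK(C)q_i&=V_i\oplus V_{a_i}\oplus V_{b_i}\qquad(1\le i\le r).\label{eq.capi}
\end{align}

\subsubsection{The channel matrices}
For $q\in\KK(C)^3$ with nonzero third coordinate $q^{(3)}$, put
\[
N(q)=\begin{pmatrix}1&0&-q^{(1)}/q^{(3)}\\0&1&-q^{(2)}/q^{(3)}\end{pmatrix}.
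\]
Its kernel is spanned by $q$. For each receiver $j\notin\{1,\dots,r\}$, adjoin to $\KK(C)$ a $2\times2$ matrix $\Theta_j$ of new indeterminates. Call the resulting field $\EE$, and define
\begin{gather*}
\hat\Pi_0=\Theta_0N(q_0),\qquad \hat\Pi_{o_i}=\Theta_{o_i}N(q_i),\\
\hat\Pi_j=\Theta_jN(q_i)+\frac{\lambda_j}{\lambda_0\,q_i^{(3)}}\,\gamma_je_3^{\mathsf T}\qquad(j=a_i,b_i).
\end{gather*}

The $6J$ entries of the matrices $\hat\Pi_j$ are algebraically independent over $\CC$. To see this, add the matrices one at a time, starting from $\hat\Pi_1,\dots,\hat\Pi_r$.
\begin{itemize}
\item The matrix $\hat\Pi_0$ determines $\Theta_0$ and the two coordinate ratios of $x$. These are algebraically independent over $\KK_1$.
\item The matrix $\hat\Pi_{o_i}$ determines $\Theta_{o_i}$ and the two coordinate ratios of $q_i$. These are independent of everything earlier, because $\alpha_i$ is new.
\item For $j=a_i,b_i$, the matrix $\hat\Pi_j$ determines the new indeterminates $\Theta_j$ and $\gamma_j$ over $\KK_2(C)(\alpha_i)$.
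\end{itemize}

\subsubsection{Alignment and separation at the receivers}
\begin{lemma}\label{lem.align}
For each receiver $j$, consider the $\KK$-linear map $V\oplus V_g\to\EE^2$ given by $(v,v')\mapsto\hat\Pi_jv+v'$. Its kernel lies in $\bigoplus_{m\in\mU_j}V_m$, and the image of $\bigoplus_{m\in\mU_j}V_m$ has dimension at most $Ds_j/\theta$.
\end{lemma}

\begin{IEEEproof}
\emph{Receiver $i$.} We have $\hat\Pi_iV_0\subset V_g$. Also $\hat\Pi_iV_i=(\hat\Pi_i\alpha_i)(\lambda_i/\lambda_0)U(F_i)\subset V_g$, because $\lambda_i$ cancels the poles on $F_i$. So the interference has dimension $2D$. If $\hat\Pi_iv+v'=0$, then $\hat\Pi_iv$ has no pole on $\Sigma$. But $\hat\Pi_iw(\pt)\ne0$ for $\pt\in\Sigma\setminus F_i$. Hence $v\in V_0\oplus V_i$.

\emph{Receiver $0$.} The entries of $\Theta_0$ are indeterminates over $\KK(C)$. So a kernel element satisfies $N(q_0)v=0$ and $v'=0$. The kernel is therefore the space \eqref{eq.cap0}, of dimension $D\sum u_i$. The interference has dimension $(3D+D\sum u_i)-D\sum u_i=3D$.

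\emph{Receiver $o_i$.} In the same way, the kernel is the space \eqref{eq.capi}, and the interference is zero.

\emph{Receiver $j=a_i$ or $b_i$.} We have $\hat\Pi_jq_i=(\lambda_j/\lambda_0)\gamma_j$ and $(\lambda_j/\lambda_0)U(F_i+F_j)=U(F_0)$. So $\hat\Pi_j(V_i\oplus V_j)\subset V_g$, and the interference has dimension $2D$. For a kernel element, the terms containing $\Theta_j$ must vanish, so $v=\sigma q_i$ for some $\sigma$. Then $(\lambda_j/\lambda_0)\sigma\in U(F_0)$, which means $v\in V_i\oplus V_j$.
\end{IEEEproof}

\subsubsection{Time expansion}
Fix $\KK$-bases of the spaces $V_m$ and of the interference spaces in Lemma~\ref{lem.align}. At each receiver, expand the images of the interfering basis vectors in the basis of the interference space. Only finitely many coefficients from $\KK$ occur. Add to them one element transcendental over $\CC$, and let $\Omega_l$ be the $\CC$-span of all monomials of degree at most $l$ in these elements. Then $\dim\Omega_l$ is eventually a nonconstant polynomial in $l$. Given $\epsilon>0$, take $l$ so large that $\dim\Omega_{l+1}\le(1+\epsilon)\dim\Omega_l$, and put
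\[
\tau=\bigl\lceil(1+\epsilon)(D/\theta)\dim\Omega_l\bigr\rceil .
\]

Let $V_m'\subset V_m$ consist of the combinations of the basis of $V_m$ with coefficients in $\Omega_l$. It is a complex vector space of dimension $(Dd_m/\theta)\dim\Omega_l\le\tau d_m$. At receiver $j$, the interference from these spaces has coefficients in $\Omega_{l+1}$, so its complex dimension is at most $\tau s_j$. Let $\mathcal Y_j\subset\EE^2$ be the image of all the spaces $V_m'$ at receiver $j$. By \eqref{eq.load},
\begin{equation}\label{eq.room}
\dim_\CC\mathcal Y_j+\tau\sum_{j'\ne j}d_{f_{j'}}\le\tau(2-d_c)\le\tau .
\end{equation}

The entries of the matrices $\hat\Pi_j$ and of bases of the spaces $V_m'$ generate the coordinate ring of an irreducible complex variety $\mathcal X$. A nonzero vector of functions is nonzero at a general point of $\mathcal X$. Since $\dim\mathcal Y_j\le\tau$, evaluation at $\tau$ general points is injective on $\mathcal Y_j$. So the tuples at which injectivity fails for some $j$ lie in a proper closed subset $\mathcal B\subset\mathcal X^\tau$.

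Complete the $6J$ entries of the $\hat\Pi_j$ to a transcendence basis, using $k$ further regular functions on $\mathcal X$. This gives a dominant map $\mathcal X\to\CC^{6J+k}$ between varieties of the same dimension. Its image has full measure, and the image of $\mathcal B$ in $(\CC^{6J+k})^\tau$ has measure zero.

For $t=1,\dots,\tau$, fix auxiliary values $\beta(t)\in\CC^k$ in advance. At time $t$, choose measurably a point $\omega_t\in\mathcal X$ lying over the actual matrices $(\Pi_j(t))_j$ and $\beta(t)$. By Fubini's theorem, for almost every choice of the $\beta(t)$, such points exist and $(\omega_1,\dots,\omega_\tau)\notin\mathcal B$ with probability one.

Message $m$ sends one stream for each basis vector $v$ of $V_m'$, with beamforming vector $(v(\omega_1),\dots,v(\omega_\tau))$. Suppose that a combination of core streams is received as zero at receiver $j$. By injectivity, its image in $\mathcal Y_j$ is zero. By Lemma~\ref{lem.align}, it then involves no demanded stream. So the demanded core streams are linearly independent of one another and of the interference.

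\subsubsection{Achievable rates}
The filler $f_j$ sends $\lfloor\tau d_{f_j}\rfloor$ streams. Their beamforming vectors are generic in the $\tau$-dimensional space $\bigoplus_t\ker\Pi_j(t)$, so receiver $j$ does not hear them. At every other receiver this space is almost surely mapped injectively. By \eqref{eq.room}, each filler stream is received there independently of the core signals and of the filler streams chosen before it.

The common message sends $\lfloor\tau d_c\rfloor$ streams along generic vectors of $\CC^{3\tau}$. Their images are generic in $\CC^{2\tau}$. By \eqref{eq.room} they fit into the remaining dimensions at every receiver. By Fubini's theorem again, all the generic coefficients can be fixed in advance.

Each receiver can now isolate every stream it demands by zero forcing. Discard the blocks in which a beamforming vector or a zero-forcing filter exceeds a large constant. These blocks have arbitrarily small probability, and in the others each stream carries $\log P-O(1)$ bits. Letting $l\to\infty$ and then $\epsilon\to0$ gives $\bd(\bu)\in\mD$. This completes the proof of Theorem~\ref{thm.main}.

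\section{Discussion}\label{sec.discuss}

\subsection{No finite description}

A set is \emph{semialgebraic} if it is a finite Boolean combination of sets defined by polynomial inequalities. Polytopes are semialgebraic. So are projections of the feasible sets of finite linear and semidefinite programs.

\begin{cor}\label{cor.nine}
The DoF region of $\mN_9$, a network with $37$ receivers, has a section with infinitely many facets. It is not semialgebraic.
\end{cor}

\begin{IEEEproof}
The plane blown up at nine very general points contains infinitely many smooth rational curves of self-intersection $-1$ \cite{nag60}. Each such curve $E$ can be contracted to give a smooth projective surface. The ample classes of that surface pull back to an open set of nef classes in the hyperplane orthogonal to $E$. So $E$ defines a facet of $\mP_9$. Distinct curves give distinct facets, because $E^2<0\le E\cdot E'$.

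A convex body has at most countably many facets. Hence the unit outer normals to the facets of $\mP_9$ form a countably infinite set. If $\mD$ were semialgebraic, then $\mP_9$ would be semialgebraic by Theorem~\ref{thm.main}. By the Tarski--Seidenberg theorem, this set of normals would be semialgebraic too. But a countable semialgebraic set is finite.
\end{IEEEproof}

By Wilkie's theorem \cite{wilkie}, a countable set definable in the real field with exponentiation is also finite. The same proof therefore excludes descriptions that use exponentials, logarithms, and optimization over finitely many real auxiliary variables.

\subsection{Curved boundary and irrational DoF}

\begin{cor}\label{cor.ten}
Consider $\mN_{10}$, a network with $41$ receivers. If $\sum_iu_i=3$, then $\bd(\bu)\in\mD$ if and only if $\sum_iu_i^2\le1$.
\end{cor}

\begin{IEEEproof}
The inequality holds on all of $\mP_{10}$. Conversely, de Fernex \cite{def} proved that, for ten very general points, every class $\Lambda-\sum u_iE_i$ with $\sum u_i=3$ and $\sum u_i^2=1$ is nef; see also \cite{cmr}. The claim follows by convexity.
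\end{IEEEproof}

This section of the DoF region is a nine-dimensional Euclidean ball. For example, take $\bu=(\frac3{10}+t,\frac3{10}-t,\frac3{10},\dots,\frac3{10})$. The vector $\bd(\bu)$ moves along a rational line, and it is achievable exactly when $|t|\le1/\sqrt{20}$.

\subsection{Nagata's conjecture}

Nagata \cite{nag59} conjectured that, for $r\ge10$ very general points, every plane curve of degree $\delta\ge1$ with multiplicities $\nu_i$ at the points satisfies $\sum\nu_i<\delta\sqrt r$. This was proved in \cite{openai}; see \cite{tevelev} for an account. We use that result only in the last sentence of the next corollary.

\begin{cor}
Let $r\ge10$, and let $t_r$ be the largest $t$ such that $\bd(t,\dots,t)$ is achievable in $\mN_r$. Then $t_r\le1/\sqrt r$. Equality holds if and only if $\sum\nu_i\le\delta\sqrt r$ on $\mC_r$. Consequently $t_r=1/\sqrt r$.
\end{cor}

\begin{IEEEproof}
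The bound follows from $\sum u_i^2\le1$ on $\mP_r$. The equivalence is Theorem~\ref{thm.main} at the point $\bu=(1/\sqrt r,\dots,1/\sqrt r)$.
\end{IEEEproof}

When $r$ is not a square, equality in the inequality $\sum\nu_i\le\delta\sqrt r$ is impossible for $\delta\ge1$. The achievability of this single irrational DoF point is then equivalent to Nagata's conjecture for $r$ points.

\subsection{Complete message sets}

The demands of $\mN_r$ are special, but they occur within the standard general model. In that model, each transmitter has an independent message for every nonempty subset of the receivers. Setting the unused rates to zero recovers the region of $\mN_r$ whenever $J\ge4r+1$. This gives the following.

\begin{cor}
Consider two transmitters with three and two antennas, $J$ two-antenna receivers, and complete message sets. The DoF region is not semialgebraic for any $J\ge37$. For every $r\ge4$ with $4r+1\le J$, it has a section by a rational affine subspace that is affinely equivalent to $\mP_r$.
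\end{cor}

\section{Conclusions and Future Work}\label{sec.con}

We determined a section of the DoF region for a family of fully connected fading networks and identified it with the base of the nef cone of a blown-up plane. Linear schemes built on algebraic curves achieve the whole section, and no code does better. With several multicast messages at one transmitter and unequal antenna numbers, the DoF region therefore has no general description as a polytope, or as any semialgebraic set.

We have not determined the entire region of $\mN_r$. The construction uses one extra antenna, so the theorem says nothing about networks in which all nodes have the same number of antennas. The second transmitter enters the converse by supplying a signal independent of all other messages. It would be interesting to remove it and obtain the same conclusion for the broadcast channel. We also do not know whether single-antenna receivers suffice, or how few receivers can produce a region that is not a polytope.

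\end{document}
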